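\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\oU}{\mathrm{U}}
\newcommand{\oB}{\mathrm{B}}
\newcommand{\rk}{\mathrm{k}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ds}{\mathrm{D}^{\varsigma}}
\newcommand{\Cs}{\mathrm{C}^{\varsigma}}
\newcommand{\Cg}{\mathrm{C}^{-\infty}}
\newcommand{\wot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
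\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Uniqueness of twisted Fourier--Jacobi periods]{A quantitative
Gelfand--Kazhdan criterion and uniqueness of twisted Fourier--Jacobi periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Sun and Weng proved a vector-valued Gelfand--Kazhdan criterion and
deduced from it the uniqueness of Asai Rankin--Selberg periods. We refine their
criterion to a sharp inequality for multiplicities, and we extend their
uniqueness theorem to all twisted Fourier--Jacobi periods of unitary groups.
This proves the multiplicity-at-most-one part of the twisted Gan--Gross--Prasad
conjecture for all irreducible representations, over all local fields of
characteristic zero. The bound holds even for the sum of the multiplicities
over all skew-Hermitian spaces.
\end{abstract}

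\maketitle

\section{Introduction and main results}

Uniqueness of local periods is what allows a global period integral to factor
into local ones. It is usually proved by the method of Gelfand and Kazhdan
\cite{GK,SZ2}. Chen, Sun and Weng \cite{CSW} extended this method to periods
with coefficients in a representation of arbitrary dimension, and applied it to
the Asai Rankin--Selberg periods. We strengthen both their criterion and their
uniqueness theorem.

We use the conventions of \cite{CSW}. Thus $G$ is a real reductive group or a
second-countable totally disconnected locally compact group, and in the first
case admissible smooth representations are Casselman--Wallach representations.
If $\pi$ is a representation of $G$ and $\omega$ is a representation of a
subgroup $H$, then $\oB_H(\pi\times\omega,\C)$ is the space of $H$-invariant
separately continuous bilinear forms on $\pi\times\omega$. We write $\pi^\vee$
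for the contragredient, $\pi^*$ for the continuous dual, and $\Ds(G)$ for the
convolution algebra of Schwartz densities. For admissible $\pi$, this algebra
maps $(\pi^\vee)^*$ into $\pi$.

Let $\omega_1,\omega_2$ be representations of subgroups $H_1,H_2$ of $G$. For
an irreducible admissible smooth representation $\pi$ of $G$, put
\[
 B_1:=\oB_{H_1}(\pi\times\omega_1,\C),\qquad
 B_2:=\oB_{H_2}(\pi^\vee\times\omega_2,\C),\qquad m_i:=\dim B_i .
\]
Elements $\lambda_1\in B_1$ and $\lambda_2\in B_2$ define an
$H_1\times H_2$-invariant separately continuous trilinear form on
$\Ds(G)\times\omega_1\times\omega_2$, namely
\begin{equation}\label{defc}
 c_{\lambda_1\otimes\lambda_2}(\eta,u_1,u_2)
 :=\la\lambda_1(\cdot,u_1),\,\eta.\lambda_2(\cdot,u_2)\ra .
\end{equation}
Let $\mathcal M_\pi$ be the span of these forms. Fix a topological
anti-automorphism $\sigma$ of $G$ and topological linear isomorphisms
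$\sigma_1:\omega_1\to\omega_2$ and $\sigma_2:\omega_2\to\omega_1$. For a
trilinear form $T$, set
\[
 T^\sigma(\eta,u_1,u_2):=T(\sigma(\eta),\sigma_2(u_2),\sigma_1(u_1)).
\]

\begin{thm}\label{thmA}
Assume that $m_1$ and $m_2$ are nonzero. Let $\epsilon\in\C^\times$, and
suppose that the space $\{T^\sigma-\epsilon T\mid T\in\mathcal M_\pi\}$ has
finite dimension $d$. Then $m_1$ and $m_2$ are finite, and
\[
 m_1m_2-\frac{m(m+1)}2\leq d,\qquad\text{where } m:=\min(m_1,m_2).
\]
In particular, $d=0$ implies $m_1=m_2=1$.
\end{thm}

The case $\epsilon=1$, $d=0$ gives \cite[Theorem 1.1]{CSW}. Equality can occur
for every pair $(m_1,m_2)$; see Remark \ref{sharp}. For trivial coefficients
and involutive $\sigma$, Aizenbud \cite{A} had already related anti-invariant
distributions to exterior squares of spaces of periods. Theorem \ref{thmA}
carries his observation over to the present setting. When the data are
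compatible, it gives a condition that is both necessary and sufficient.

\begin{cor}\label{corA}
Put $\theta(g):=\sigma(g)^{-1}$. Assume that $\theta$ is an involution with
$\theta(H_1)=H_2$ and $\pi^\vee\circ\theta\cong\pi$, that $\sigma_1$ is
equivariant with respect to $\theta$, and that $\sigma_2=\sigma_1^{-1}$. Then
$m_1=m_2$. This number is at most one if and only if $T\mapsto T^\sigma$ acts
on $\mathcal M_\pi$ by a scalar.
\end{cor}

We now state the main result. Let $\rk$ be a local field of characteristic
zero, and let $E$ and $\rk'$ be quadratic \'etale $\rk$-algebras. Fix a
nontrivial unitary character $\psi$ of $\rk$, and a unitary character $\mu$ of
$E^\times$ whose restriction to $\rk^\times$ is the character attached to
$E/\rk$ by class field theory. A skew-Hermitian space over $E$ is a free
$E$-module $V$ of finite rank with a non-degenerate skew-Hermitian form. Its
isometry group $\oU(V)$ has a smooth Weil representation
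$\omega_V=\omega_{V,\psi,\mu}$.

Give $L:=E\otimes_\rk\rk'$ the involution coming from $E$, and let $\bV$ be a
skew-Hermitian space of rank $n\geq1$ over $L$. A \emph{form} of $\bV$ is a
skew-Hermitian space $V\subset\bV$ over $E$ such that $\bV=V\otimes_\rk\rk'$ as
skew-Hermitian spaces. Then $\oU(V)\subset\oU(\bV)$, and isometric forms are
conjugate under $\oU(\bV)$.

\begin{thm}\label{thmB}
For every irreducible admissible smooth representation $\pi$ of $\oU(\bV)$,
\[
 \sum_V\dim\oB_{\oU(V)}(\pi\times\omega_V,\C)\leq1,
\]
where $V$ runs over the isometry classes of forms of $\bV$.
\end{thm}

If $\rk'$ is split, this is the uniqueness of Fourier--Jacobi periods
\cite{Sun,SZ}. If $E$ is split and $\rk'$ is a field, then
$\oU(V)=\GL_n(\rk)$, $\oU(\bV)=\GL_n(\rk')$, and $\omega_V$ is a twist of the
Schwartz space $\Cs(\rk^{1\times n})$ by a character. This case is
\cite[Theorem 1.4]{CSW}. The new cases are those in which $E$ and $\rk'$ are
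both fields. For $\rk'=E$, the theorem concerns the restriction from $\GL_n(E)$
to its unitary subgroups, including the restriction from $\GL_n(\C)$ to the
groups $\oU(p,q)$. Otherwise $L/\rk$ is biquadratic and both groups are
unitary.

The space $\Hom_{\oU(V)}(\pi,\omega_V)$ embeds in
$\oB_{\oU(V)}(\pi\times\overline{\omega}_V,\C)$, and the complex conjugate
$\overline{\omega}_V$ is $\omega_{V,\psi^{-1},\mu^{-1}}$. Hence Theorem
\ref{thmB} proves part (i) of Conjectures 2.1 and 8.3 of Gan, Gross and Prasad
\cite{GGP} in characteristic zero. To our knowledge, the earlier results for
two fields concern $n\leq2$ and certain families of induced and Steinberg
representations \cite{GGP}, and tempered representations over non-archimedean
fields, studied by Chen and Gan \cite{CG} and by Le \cite{Le1,Le2}.

\begin{rem}
Those conjectures predict the value of the sum over $V$ only for generic
parameters, whereas Theorem \ref{thmB} bounds it for every $\pi$. They also
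predict the existence of periods in terms of root numbers. We do not treat
that question.
\end{rem}

Theorem \ref{thmB} uses only the case $d=0$ of the criterion, and the work lies
in verifying its hypothesis. As in \cite{CSW}, we use Harish-Chandra descent
(cf.\ \cite{AG1}). Here it leads to generalized functions on a unitary Lie
algebra with coefficients in the Weil representation of $V\otimes W$, where $W$
is a Hermitian plane. If $W$ is split, the theorems of \cite{AGRS,AG2,SZ}
apply. An anisotropic $W$ does not occur in \cite{CSW} and requires a new
vanishing result, Proposition \ref{aniso}.

\section{Proof of Theorem \ref{thmA} and Corollary \ref{corA}}

Two lemmas are needed, the first from linear algebra.

\begin{lem}\label{linalg}
Let $\alpha:P_2\to P_1$ and $\beta:P_1\to P_2$ be isomorphisms of complex
vector spaces, and define $\Sigma$ on $P_1\otimes P_2$ by
$\Sigma(x\otimes y)=\alpha y\otimes\beta x$. Let $F_i\subset P_i$ be
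finite-dimensional subspaces, and let $m$ be the smaller of their dimensions.
Then for $\epsilon\in\C^\times$, the space
$Z:=\{z\in F_1\otimes F_2\mid\Sigma z=\epsilon z\}$ has dimension at most
$m(m+1)/2$.
\end{lem}

\begin{proof}
Let $C_i\subset F_i$ be the smallest subspaces with $Z\subset C_1\otimes C_2$.
Since $\Sigma Z=Z$, we have $\alpha C_2=C_1$ and $\beta C_1=C_2$. Let $r\leq m$
be their common dimension. Choose a basis $x_1,\dots,x_r$ of $C_1$ in which
$\alpha\beta$ is upper triangular, with diagonal entries $a_i\neq0$, and put
$y_i:=\beta x_i$. Filter $C_1\otimes C_2$ by giving $x_i\otimes y_j$ the degree
$i+j$. On the associated graded space, $\Sigma$ sends $x_i\otimes y_j$ to
$a_j\,x_j\otimes y_i$. That space is therefore the direct sum of $r$ stable
lines and of $\binom r2$ stable planes on which $\Sigma$ is not scalar. Hence
$\dim Z\leq r+\binom r2$.
\end{proof}

Write $R:=\Ds(G)$.

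\begin{lem}\label{indep}
Let $\pi$ be an irreducible admissible smooth representation of $G$. The map
\[
 \pi^*\otimes(\pi^\vee)^*\to R^*,\qquad
 \phi\otimes\phi'\mapsto\big(\eta\mapsto\la\phi,\eta.\phi'\ra\big)
\]
is injective. If the images attached to two such representations $\pi$ and
$\rho$ have a nonzero element in common, then $\pi\cong\rho$.
\end{lem}

\begin{proof}
By \cite[Lemmas 2.2 and 2.3]{CSW}, every nonzero $\phi'\in(\pi^\vee)^*$
satisfies $R.\phi'=\pi$, and every element of $(\pi^\vee)^*$ killed by the
annihilator of $\phi'$ is a multiple of $\phi'$. Thus $\pi$ is a simple
$R$-module whose endomorphisms are scalars.

Let $\phi'_1,\dots,\phi'_r\in(\pi^\vee)^*$ be linearly independent. A proper
submodule of $\pi^r$ is killed by a map $(v_i)\mapsto\sum a_iv_i$ with
$(a_i)\neq0$, whereas $R.\sum a_i\phi_i'\neq0$. Hence
$R.(\phi'_1,\dots,\phi'_r)=\pi^r$, and injectivity follows.

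Suppose that $\pi$ and $\rho$ are not isomorphic as $R$-modules. Then a
submodule of $\pi^r\oplus\rho^s$ that maps onto both summands is the whole
module, so the two images meet in zero. Finally, an isomorphism of $R$-modules
$\pi\to\rho$ is an isomorphism of representations. Indeed, it identifies both
with the same quotient of $R$, topologically so by the open mapping theorem.
\end{proof}

We now prove Theorem \ref{thmA}. Let $P_1$ and $P_2$ be the spaces of all
linear maps $\omega_1\to\pi^*$ and $\omega_2\to(\pi^\vee)^*$, so that
$B_i\subset P_i$. Formula \eqref{defc} defines a linear map $c$ from
$P_1\otimes P_2$ to trilinear forms, which is injective by Lemma \ref{indep}.

Put $\theta(g):=\sigma(g)^{-1}$ and $\rho:=\pi^\vee\circ\theta$. For
$\phi\in\pi^*$ and $\phi'\in(\pi^\vee)^*$ we have
\begin{equation}\label{flip}
 \la\phi,\sigma(\eta).\phi'\ra=\la\phi',\theta(\eta).\phi\ra,\qquad\eta\in R.
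\end{equation}
This follows from the definitions if $\eta$ is a convolution product, and such
products span a dense subspace. The right side is the functional that Lemma
\ref{indep} attaches to $\rho$ and $\phi'\otimes\phi$.

If $\rho\cong\pi$, then such an isomorphism and its contragredient induce
isomorphisms $\alpha_0:(\pi^\vee)^*\to\pi^*$ and
$\beta_0:\pi^*\to(\pi^\vee)^*$ for which \eqref{flip} equals
$\la\alpha_0\phi',\eta.\beta_0\phi\ra$. Consequently
\begin{equation}\label{swap}
 (c_{\lambda_1\otimes\lambda_2})^\sigma=c_{\alpha\lambda_2\otimes\beta\lambda_1},
 \qquad\alpha\lambda_2:=\alpha_0\circ\lambda_2\circ\sigma_1,\quad
 \beta\lambda_1:=\beta_0\circ\lambda_1\circ\sigma_2 .
\end{equation}

Take subspaces $F_i\subset B_i$ of finite dimensions $r_i\geq1$, and put
$r:=\min(r_1,r_2)$. The kernel of $T\mapsto T^\sigma-\epsilon T$ on
$c(F_1\otimes F_2)$ has dimension at least $r_1r_2-d$. If it is nonzero, then
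$\rho\cong\pi$ by \eqref{flip} and Lemma \ref{indep}, so its dimension is at
most $r(r+1)/2$ by \eqref{swap} and Lemma \ref{linalg}. In all cases,
\[
 d\geq r_1r_2-\frac{r(r+1)}2\geq\max(r_1,r_2)-1 .
\]
Thus $m_1$ and $m_2$ are finite, and taking $F_i=B_i$ proves Theorem
\ref{thmA}.

Under the hypotheses of Corollary \ref{corA}, the maps $\alpha_0$, $\beta_0$,
$\sigma_1$, $\sigma_2$ are all equivariant with respect to $\theta$, and the
first two are transposes of topological isomorphisms. Hence $\alpha B_2=B_1$
and $\beta B_1=B_2$. So $m_1=m_2$, and $\mathcal M_\pi$ is stable under
$T\mapsto T^\sigma$. If $m_1\leq1$, then $\dim\mathcal M_\pi\leq1$ and the
action is scalar. The converse is the case $d=0$ of Theorem \ref{thmA}.

\begin{rem}\label{sharp}
Given $m_1\geq m_2\geq1$, take $G=H_1=H_2=\{\pm1\}$ and $\pi$ trivial. Realize
$\omega_1=1^{\oplus m_1}$ and
$\omega_2=1^{\oplus m_2}\oplus\mathrm{sgn}^{\oplus(m_1-m_2)}$ on the same
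space, and let $\sigma,\sigma_1,\sigma_2$ be the identity maps. Then equality
holds in Theorem \ref{thmA} for $\epsilon=1$.
\end{rem}

\section{Proof of Theorem \ref{thmB}}

After some preparation, we state the required property of invariant generalized
functions as Proposition \ref{group} and reduce it to two statements on Lie
algebras. Theorem \ref{thmB} is deduced at the end of the section.

Let $V$ and $V'$ be skew-Hermitian spaces of rank $n$ over $E$. Fix
$\iota\in E^\times$ with $\bar\iota=-\iota$. The adjoint of
$y\in\Hom_E(V,V')$ is denoted by $y^*$. Let $\h$ be the $\rk$-vector space of
self-adjoint operators on $V$, so that $\fu:=\iota\h$ is the Lie algebra of
$\oU(V)$. Write $\h=\rk\oplus\h_0$, where $\h_0$ is the trace zero part, and
let $\mathcal N\subset\h_0$ be the set of nilpotent operators.

An \emph{anti-isometry} $\tau:V\to V'$ is a conjugate-linear bijection with
$\la\tau u,\tau v\ra=\la v,u\ra$. Conjugating the coordinates in an orthogonal
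basis gives an involutive anti-isometry of $V$. Hence an anti-isometry
$V\to V'$ exists if and only if $V\cong V'$.

The space $\omega_V$ carries the irreducible representation $\varrho$, with
central character $\psi$, of the Heisenberg group of
$(V,\tr_{E/\rk}\la\,,\ra)$. The group $\oU(V)$ acts on it by unitary operators,
through Kudla's splitting \cite{Ku,HKS}. We use three standard facts.

\begin{enumerate}
\item[(W1)] Let $\rk_i/\rk$ be finite extensions, and let $V_i$ be
skew-Hermitian spaces over $E_i:=E\otimes_\rk\rk_i$. If $V=\bigoplus V_i$ with
the form $\sum\tr_{E_i/E}\la\,,\ra_i$, then
$\omega_V=\widehat\bigotimes\,\omega_{V_i}$ under the Heisenberg groups and
$\prod\oU(V_i)$. Here $\omega_{V_i}$ is formed with $\psi\circ\tr_{\rk_i/\rk}$
and $\mu\circ\mathrm N_{E_i/E}$.
\item[(W2)] For an anti-isometry $\tau:V\to V'$, there is an anti-unitary
isomorphism $J:\omega_V\to\omega_{V'}$, unique up to a scalar of modulus one,
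with $J\varrho(v)=\varrho(\tau v)J$ for $v\in V$. It satisfies
$J\omega_V(h)=\omega_{V'}(\tau h\tau^{-1})J$ for $h\in\oU(V)$. If $V'=V$ and
$\tau^2=1$, then $J^2=1$.
\item[(W3)] If $n=1$ and $V\not\cong V'$, then no character of the norm one
group of $E$ occurs in both $\omega_V$ and $\omega_{V'}$.
\end{enumerate}

The assertions about unitary groups in (W1) and (W2) hold up to characters by
the Stone--von Neumann theorem. To see that these characters are trivial,
recall that the splitting is pulled back from $\oU(V\oplus(-V))$. There it is
determined by the rule that the stabilizer of the diagonal Lagrangian acts on
the coinvariants of that Lagrangian by $\mu\circ\det$ times a positive
character. Both operations preserve this rule. When $\tau^2=1$, one may take for
$J$ the complex conjugation in the Schr\"odinger model attached to the two
eigenspaces of $\tau$. For non-archimedean $\rk$, (W3) is part of the theorem
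of Moen and Rogawski; see \cite[Theorem 3.1]{GGP} and \cite{HKS}. For $\rk=\R$
and $\mu(z)=(z/|z|)^l$, the two sets of weights are
$\frac{l+1}2+\mathbb Z_{\geq0}$ and $\frac{l-1}2-\mathbb Z_{\geq0}$.

Put
\[
 \bH:=\oU(V')\times\oU(V),\qquad\Omega:=\omega_{V'}\wot\overline{\omega}_V .
\]
Here and below, completions and continuity conditions are to be ignored if
$\rk$ is non-archimedean. The group $\bH$ acts on $\Omega$, and on
$\Hom_E(V,V')$ by $(h',h).y=h'yh^{-1}$. An anti-isometry $\tau:V\to V'$ defines
linear involutions of these two spaces,
\begin{equation}\label{transp}
 y^\rt:=\tau y^*\tau,\qquad(u\otimes\bar v)^\rt:=Jv\otimes\overline{J^{-1}u}.
\end{equation}
We call this pair of maps the \emph{transposition} attached to $\tau$. It does
not depend on the choice of $J$. By (W2), it conjugates the action of $(h',h)$
into that of $(\tau h\tau^{-1},\tau^{-1}h'\tau)$. Replacing $\tau$ by $\tau h$
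composes it with the action of $(\tau h\tau^{-1},h^{-1})$.

For a $\rk$-analytic manifold $X$, let $\Cg(X;\Omega^*)$ be the space of
separately continuous bilinear forms on $\mathrm D_c^\infty(X)\times\Omega$,
where $\mathrm D_c^\infty(X)$ is the space of compactly supported smooth
densities. We regard its elements as $\Omega^*$-valued generalized functions.
In the archimedean case $\Omega$ is a Fr\'echet space, so they have locally
finite order and extend to $\Omega$-valued test densities.

Suppose that a Lie group $H$ over $\rk$ acts on $X$ and smoothly on $\Omega$,
and that $S\subset X$ is a submanifold for which $H\times S\to X$ is a
submersion. Then every $H$-invariant $T\in\Cg(X;\Omega^*)$ has a restriction
$T|_S$, characterized by $T(h.s)=h.T|_S(s)$. Indeed, the generalized function
$h^{-1}.T(h.s)$ on $H\times S$ is independent of $h$. Restriction commutes with
automorphisms of these data, and $T|_S=0$ if and only if $T$ vanishes on the
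open set $H.S$.

Let $X\subset\Hom_E(V,V')^2$ be a submanifold stable under $\bH$ and all
transpositions. If $V\cong V'$, then all transpositions induce the same
involution of $\Cg(X;\Omega^*)^\bH$. Call $T\in\Cg(X;\Omega^*)^\bH$ \emph{skew}
if every transposition sends $T$ to $-T$. This condition is empty when
$V\not\cong V'$. Thus the vanishing of all skew elements means that
\begin{itemize}
\item if $V\cong V'$, every invariant element is fixed by the transpositions;
\item if $V\not\cong V'$, every invariant element is zero.
\end{itemize}

Suppose for the moment that $V$ and $V'$ are forms of $\bV$. Take
$\kappa\in\rk'^\times$ of trace zero and put $\xi:=\iota\otimes\kappa$. Then
$L=E\oplus E\xi$, $\bar\xi=-\xi$ and $\delta:=\xi^2\in\rk^\times$. Every
$g\in\End_L(\bV)$ is uniquely $y+\xi z$ with $y,z\in\Hom_E(V,V')$, and
$g^*=y^*-\xi z^*$. Hence
\begin{equation}\label{Geq}
 \oU(\bV)=\{(y,z)\mid y^*y-\delta z^*z=1,\ y^*z=z^*y\}.
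\end{equation}
The group $\bH$ acts by left and right translations. If $\tau$ is extended
$\rk'$-linearly to $\bV$, its transposition is $g\mapsto\tau g^{-1}\tau$.

\begin{prp}\label{group}
For any two forms $V,V'$ of $\bV$, every skew element of
$\Cg(\oU(\bV);\Omega^*)$ is zero.
\end{prp}

The first statement on Lie algebras that we need is known.

\begin{prp}\label{known}
Let $\tau$ be an anti-isometry of $V$. Every $\oU(V)$-invariant generalized
function on $\h\times V$ is invariant under
$(a,v)\mapsto(\tau a\tau^{-1},-\tau v)$.
\end{prp}

\begin{proof}
On $\fu\times V$, this map becomes $(x,v)\mapsto(-\tau x\tau^{-1},-\tau v)$.
For non-archimedean $\rk$, see \cite{AGRS} and also \cite{Sun}. For archimedean
$\rk$ and tempered generalized functions, the assertion is
\cite[Theorem 2.1]{SZ}; see also \cite{AG2}. Temperedness is removed by the
following result of \cite[Section 4]{AG1}: for a reductive group acting on a
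smooth affine variety, and an algebraic character of it, the vanishing of all
equivariant tempered distributions implies the vanishing of all equivariant
distributions.
\end{proof}

The second is proved in Section \ref{secaniso}. We call $T\in\Cg(\h_0;\Omega^*)$
tempered if it extends continuously to $\Ds(\h_0)\times\Omega$. Its Fourier
transform $\widehat T$ is then defined by means of $\psi(\tr(a_1a_2))$.

\begin{prp}\label{aniso}
Assume that $E$ is a field and $n\geq2$. Let $W$ be an anisotropic Hermitian
plane over $E$. Let $\Omega$ be the smooth Weil representation of
$V\otimes_EW$, on which $\oU(V)$ acts through a unitary splitting. Suppose that
$T\in\Cg(\h_0;\Omega^*)^{\oU(V)}$ is supported in $\mathcal N$. Then $T$ is
tempered. If $\widehat T$ is also supported in $\mathcal N$, then $T=0$.
\end{prp}

To pass from these to the group, we introduce a family of spaces that is stable
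under descent. Let $V,V'$ be arbitrary again. For a nonzero polynomial $f$ over
$\rk$, put
\[
 X_f=X_f(V,V'):=\{(y,a)\in\Hom_E(V,V')\times\h\mid y^*y\,f(a)=1\}.
\]
The map $y\mapsto y^*y\in\h$ is submersive at invertible $y$. So $X_f$ is a
manifold, and the projection $X_f\to\h$ is a submersion whose nonempty fibres
are $\oU(V')$-orbits. On $X_f$, the operator $a$ commutes with $y^*y$, so
$yay^{-1}=(y^*)^{-1}ay^*$ is self-adjoint on $V'$. Embed $X_f$ in
$\Hom_E(V,V')^2$ by $(y,a)\mapsto(y,ya)$. It is stable under $\bH$ and the
transpositions, which act by
\[
 (h',h).(y,a)=(h'yh^{-1},hah^{-1}),\qquad
 (y,a)^\rt=(y^\rt,\ \tau^{-1}yay^{-1}\tau).
\]
This follows from the identities
\begin{equation}\label{powers}
 (y^\rt)^*y^\rt=\tau^{-1}yy^*\tau,\qquad
 (ya^j)^\rt=y^\rt\,(\tau^{-1}yay^{-1}\tau)^j\quad(j\geq0).
\end{equation}

\begin{prp}\label{family}
Every skew element of $\Cg(X_f;\Omega^*)$ is zero.
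\end{prp}

\begin{proof}
We argue by induction on $n$, for all $\rk,E,\psi,\mu,V,V'$ and $f$ at once.

\smallskip
\emph{Step 1. A skew element $T$ is supported where $a\in\rk+\mathcal N$.}
There is nothing to prove if $n=1$. Let $(y_0,a_0)\in X_f$, and suppose that
the semisimple part $b\in\rk[a_0]$ of $a_0$ is not in $\rk$. Write
$\rk[b]=\prod\rk_i$ as a product of fields. Since $b$ and
$b':=y_0by_0^{-1}$ are self-adjoint, they define decompositions
$V=\bigoplus V_i$ and $V'=\bigoplus V_i'$ as in (W1). The spaces $V_i$ and
$V_i'$ have the same rank $n_i$ over $E_i$, and $n_i<n$ because
$\sum[\rk_i:\rk]\,n_i=n$. The submanifold
\[
 S:=\{(y,a)\in X_f\mid ab=ba,\ yb=b'y\}=\prod_iX_f(V_i,V_i')
\]
contains $(y_0,a_0)$.

Let a superscript $b$ denote the centralizer of $b$. For $(y,a)\in S$, let
$\Delta(a)$ be the determinant over $\rk$ of $\ad a$ on
$\End_E(V)/\End_E(V)^b$. Then $\Delta(a_0)\neq0$. On the open subset $S^\circ$
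where $\Delta\neq0$, we have $[\fu,a]+\h^b=\h$. Moreover, $S\to\h^b$ is a
submersion, and the fibres of $X_f\to\h$ are $\oU(V')$-orbits. Therefore
$\bH\times S^\circ\to X_f$ is a submersion.

Take a smooth compactly supported function $\chi$ on $\rk^\times$ that equals
$1$ near $\Delta(a_0)$. Extend $(\chi\circ\Delta)\,T|_{S^\circ}$ by zero to a
generalized function $T_1$ on $S$. The function $\Delta$ is unchanged when $a$
is conjugated by a linear or conjugate-linear automorphism of $V$ that commutes
with $b$. Hence $T_1$ is invariant under $\prod(\oU(V_i')\times\oU(V_i))$. For
the same reason, it changes sign under the transposition attached to
$\bigoplus\tau_i$ whenever $\tau_i:V_i\to V_i'$ are anti-isometries over $E_i$.

By (W1), $\Omega=\widehat\bigotimes\,\Omega_i$ with
$\Omega_i:=\omega_{V_i'}\wot\overline\omega_{V_i}$. Pairing $T_1$ with test
densities and vectors in all factors but the $i$th gives an invariant element
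of $\Cg(X_f(V_i,V_i');\Omega_i^*)$, to which the induction hypothesis applies.
If $V_i\not\cong V_i'$ for some $i$, it follows that $T_1=0$. Otherwise choose
anti-isometries $\tau_i$. Then $T_1$ is fixed by the transposition in each
factor. The product of these transpositions is the one attached to
$\bigoplus\tau_i$, since one may take $J=\bigotimes J_i$. So again $T_1=0$.
Thus $T$ vanishes near $(y_0,a_0)$.

\smallskip
\emph{Step 2. The case $f=\lambda^{-1}$, where $\lambda=e\bar e$ with
$e\in E^\times$.} The map $(y,a)\mapsto(e^{-1}y,a)$ commutes with $\bH$ and the
transpositions, so we may assume that $\lambda=1$. If $X_f$ is nonempty, we may
then assume that $V'=V$. Choose $\tau$ with $\tau^2=1$, and restrict a skew
element to $\{1\}\times\h$. This submanifold meets every $\bH$-orbit, and the
transposition acts on it by $a\mapsto\tau a\tau^{-1}$.

Regard $u\otimes\bar v\in\Omega$ as the operator $(\cdot,v)u$ on $\omega_V$,
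where $(\,,)$ is the inner product. Since $J^2=1$, the transposition on
$\Omega$ is $A\mapsto JA^*J^{-1}$. The Weyl transform
$\phi\mapsto\int_V\varrho(v)\,\phi(v)$ is a topological isomorphism
$\Ds(V)\to\Omega$. It is equivariant for the diagonal copy of $\oU(V)$. It
carries $v\mapsto-\tau v$ to the transposition, because
$J\varrho(v)^*J^{-1}=\varrho(-\tau v)$. By the kernel theorem, our restriction
is thus an invariant generalized function on $\h\times V$ that changes sign
under the map of Proposition \ref{known}. Hence it is zero.

\smallskip
\emph{Step 3. The case $f=\lambda^{-1}$, where $\lambda\in\rk^\times$ is not a
norm from $E$.} Here $E$ is a field. If $X_f$ is nonempty, we may assume that
$V'$ is $V$ with its form multiplied by $\lambda$, so that $\oU(V')=\oU(V)$.
Under the diagonal copy of $\oU(V)$, the space $\Omega$ is a Weil
representation of $V\otimes_EW$, where $W$ is the anisotropic plane with
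diagonal form $(\lambda,-1)$.

The map $\oU(V')\times(\{1\}\times\h)\to X_f$ is an isomorphism. So restriction
to $\{1\}\times\h$ identifies $\Cg(X_f;\Omega^*)^\bH$ with
$\Cg(\h;\Omega^*)^{\oU(V)}$. The transposition attached to any $\tau$, followed
by a suitable element of $\oU(V')$, preserves $\{1\}\times\h$. The composite
$s_\tau$ acts on $\h$ by $a\mapsto\tau^{-1}a\tau$, and on $\Omega$ by an
automorphism that does not depend on $a$. Skew elements correspond to those
that change sign under every $s_\tau$.

The group $\oU(V)$ and the maps $s_\tau$ fix $\rk\subset\h$ pointwise, and they
preserve $\h_0$ and its trace form. Let $\mathcal K$ be the space of elements
of $\Cg(\h_0;\Omega^*)^{\oU(V)}$ that change sign under every $s_\tau$. By
pairing with test densities on $\rk$, it suffices to show that $\mathcal K=0$.
For $n=1$, we have $\h_0=0$ and this follows from (W3). Let $n\geq2$ and
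$T\in\mathcal K$. Step 1, applied to $1\otimes T$ on $\rk\oplus\h_0$, shows
that $T$ is supported in $\mathcal N$. By Proposition \ref{aniso}, $T$ is
tempered. Then $\widehat T$ belongs to $\mathcal K$, so it too is supported in
$\mathcal N$. Proposition \ref{aniso} now gives $T=0$.

\smallskip
\emph{Step 4. The general case.} Let $T$ be skew. By Step 1, it suffices to
show that $T$ vanishes near each $(y_0,a_0)\in X_f$ with
$a_0\in s_0+\mathcal N$ and $s_0\in\rk$. Note that $f(s_0)\neq0$. Let
$\varphi(s)$ be the power series in $s-s_0$ with $\varphi(s_0)=1$ and
$\varphi^2=f/f(s_0)$. Choose an open disc about $s_0$, in an algebraic closure
of $\rk$, on which $\varphi$ converges and has no zero. Let
$\mathcal U\subset\h$ be the open set of operators whose eigenvalues all lie in
this disc. Then $a\mapsto\varphi(a)\in\rk[a]$ is analytic on $\mathcal U$, and
\[
 (y,a)\mapsto(y\varphi(a),a)
\]
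is an isomorphism between the parts of $X_f$ and of $X_{f(s_0)}$ that lie over
$\mathcal U$. It commutes with $\bH$, and with the transpositions by
\eqref{powers}.

The characteristic polynomial of $a$ has coefficients in $\rk$ and is invariant
under $\bH$ and the transpositions. Multiply $T$ by a smooth function of this
polynomial that equals $1$ near $(s-s_0)^n$ and has sufficiently small compact
support. Transport the product to $X_{f(s_0)}$ and extend it by zero. The
result is skew, so it vanishes by Step 2 or Step 3. Hence $T$ vanishes near
$(y_0,a_0)$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{group}.}
Let $G^\circ$ be the open subset of \eqref{Geq} on which $y$ is invertible.
With $a:=y^{-1}z$, its equations become
\[
 y^*y\,a=a^*\,y^*y,\qquad y^*y\,(1-\delta a^2)=1 .
\]
By the second equation $y^*y$ commutes with $a$, so the first says that
$a=a^*$. Thus $G^\circ=X_f$ with $f(s)=1-\delta s^2$. By Proposition
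\ref{family}, every skew element vanishes on $G^\circ$.

For $s\in\rk$ with $\delta s^2\neq\pm1$, the scalar
$u_s:=(1+s\xi)(1-s\xi)^{-1}$ is central in $\oU(\bV)$. Multiplication by $u_s$
commutes with $\bH$ and with $g\mapsto\tau g^{-1}\tau$. So every skew element
vanishes on $u_s^{-1}G^\circ$ as well.

It remains to check that these sets cover $\oU(\bV)$. For $g=y+\xi z$, the
first component of $u_sg$ is a $\rk^\times$-multiple of $y+xz$, where
$x=2\delta s/(1+\delta s^2)$. In any bases, the polynomial
$\det(y+xz)\in E[x]$ takes an invertible value at $x=\xi$. Its component in
each field factor of $E$ is therefore nonzero. Hence $u_sg\in G^\circ$ for all
but finitely many $s$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thmB}.}
Let $V$ be a form of $\bV$, let $\tau$ be an involutive anti-isometry of $V$,
and let $J$ be as in (W2). We use the following data:
\begin{itemize}
\item $G:=\oU(\bV)$ and $H_1:=H_2:=\oU(V)$;
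\item $\omega_1:=\omega_V$ and $\omega_2:=\overline\omega_V$;
\item $\sigma(g):=\tau g^{-1}\tau$, $\ \sigma_1(u):=\overline{Ju}$ and
$\sigma_2(\bar v):=Jv$.
\end{itemize}
Every $g\in G$ is conjugate to $\sigma(g)$ by \cite[Proposition 4.I.2]{MVW}.
For general linear groups, this is the conjugacy of a matrix and its transpose.
Since characters are locally integrable functions, it follows that
$\pi^\vee\circ\theta\cong\pi$. The other hypotheses of Corollary \ref{corA}
follow from (W2).

Separately continuous trilinear forms on Fr\'echet spaces are continuous, and
$\mathrm D_c^\infty(G)$ is dense in $\Ds(G)$. So $\mathcal M_\pi$ embeds in
$\Cg(G;\Omega^*)^\bH$, with $V'=V$, and $T\mapsto T^\sigma$ becomes the
transposition. By Proposition \ref{group}, it acts trivially. Corollary
\ref{corA} gives
\begin{equation}\label{each}
 \dim\oB_{\oU(V)}(\pi\times\omega_V,\C)
 =\dim\oB_{\oU(V)}(\pi^\vee\times\overline\omega_V,\C)\leq1 .
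\end{equation}

Suppose that two non-isometric forms $V$ and $V'$ both contribute to the sum.
By \eqref{each}, there are nonzero elements
\[
 \lambda_1\in\oB_{\oU(V')}(\pi\times\omega_{V'},\C),\qquad
 \lambda_2\in\oB_{\oU(V)}(\pi^\vee\times\overline\omega_V,\C).
\]
By Lemma \ref{indep}, $c_{\lambda_1\otimes\lambda_2}$ is a nonzero element of
$\Cg(G;\Omega^*)^\bH$ (cf.\ \cite[Proposition 1.6]{CSW}). It is skew because
$V\not\cong V'$. This contradicts Proposition \ref{group}. \qed

\section{Proof of Proposition \ref{aniso}}\label{secaniso}

We compare the homogeneity of $T$ with that of $\widehat T$, a strategy taken
from \cite{JR,AGRS,SZ}. The new ingredient is Lemma \ref{support}, which uses
the anisotropy of $W$ to control the contribution of $\Omega$. Since $E$ is a
field, $\rk$ is either $\R$ or non-archimedean. For a $\rk$-vector space $Y$,
let $\mathcal D_0(Y)$ be the space of generalized functions on $Y$ supported at
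$0$, filtered by order. It is spanned by the derivatives of the Dirac function
if $\rk=\R$, and by the Dirac function alone otherwise.

Fix $a_0\in\mathcal N$. By the Jacobson--Morozov theorem, $V$ is an orthogonal
sum of subspaces $V_i$ with bases $e_i,a_0e_i,\dots,a_0^{l_i-1}e_i$, where
$a_0^{l_i}e_i=0$ and $\la a_0^je_i,e_i\ra=0$ for $j\neq l_i-1$. The neutral
element of an $\mathfrak{sl}_2$-triple through $\iota a_0$ acts on $a_0^je_i$
with weight $2j-l_i+1$. Decompose $V=V^+\oplus V^0\oplus V^-$ according to the
sign of the weight. The totally isotropic subspace $V^+$ defines a mixed model
(see \cite[Chapter 2]{MVW})
\begin{equation}\label{mixed}
 \Omega=\Cs(V^-\otimes W)\wot\Omega_0,
\end{equation}
where $\Omega_0$ is the Weil representation of $V^0\otimes W$.

Let $\z\subset\fu$ be the $\rk$-span of the operators $\iota a_0^jp_i$ with
$j\geq1$, where $p_i$ is the projection onto $V_i$. It is a commutative Lie
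algebra of nilpotent operators that commute with $a_0$. We call
$\ell\in\Omega^*$ \emph{$\z$-nilpotent} if it is killed by a power of $\z$
(for $\rk=\R$) or fixed by $\exp\z$ (for non-archimedean $\rk$).

\begin{lem}\label{support}
Every $\z$-nilpotent functional $\ell\in\Omega^*$ belongs to
$\mathcal D_0(V^-\otimes W)\otimes\Omega_0^*$.
\end{lem}

\begin{proof}
We prove this for spaces $V$ of any dimension, by induction. If $a_0=0$, then
$V^-=0$ and there is nothing to prove. Otherwise we may assume that
$l_1\geq2$. Put $e^+:=a_0^{l_1-1}e_1$ and
\[
 V_\flat:=\{e_1,e^+\}^\perp\cong(e^+)^\perp/Ee^+ .
\]
The operator induced by $a_0$ on $V_\flat$ has the same blocks, except that the
first now has length $l_1-2$ and generator $a_0e_1$. The weights of the
remaining basis vectors are unchanged. The algebra $\z$ kills $e^+$, and its
image in the Lie algebra of $\oU(V_\flat)$ is the analogous algebra $\z_\flat$.

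Use the mixed model $\Omega=\Cs(W)\wot\Omega_\flat$ attached to the line
$Ee^+$, where $W$ stands for $e_1\otimes W$. The stabilizer of $e^+$ is
$\oU(V_\flat)\ltimes Q$ with $Q$ unipotent. We recall how it acts on functions
$\phi:W\to\Omega_\flat$.
\begin{enumerate}
\item[(a)] The group $\oU(V_\flat)$ acts on the values.
\item[(b)] An element of $Q$ acts on each value $\phi(w)$ by an element of the
Heisenberg group of $V_\flat\otimes W$, which depends polynomially on $w$ and
is trivial for $w=0$.
\item[(c)] For $s\in\rk$, the transvection $\exp(s\iota a_0^{l_1-1}p_1)\in Q$
multiplies $\phi(w)$ by $\psi(cs\la w,w\ra_W)$, for a constant
$c\in\rk^\times$.
\end{enumerate}
Since $W$ is anisotropic, (c) shows that $\ell$ is supported at $w=0$. Thus
$\ell\in\mathcal D_0(W)\otimes\Omega_\flat^*$. Let $M\subset\Omega_\flat^*$ be
the space of $\z_\flat$-nilpotent functionals. We claim that
$\ell\in\mathcal D_0(W)\otimes M$.

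For non-archimedean $\rk$, this is immediate from (a) and (b). Let $\rk=\R$.
By (b), the Lie algebra of $Q$ strictly lowers the order on
$\mathcal D_0(W)\otimes\Omega_\flat^*$. So $\z$ acts on the graded pieces
through the action of $\z_\flat$ on $\Omega_\flat^*$. The space $M$ is stable
under the Heisenberg Lie algebra, because $\z_\flat$ acts nilpotently on that
Lie algebra. Hence $\mathcal D_0(W)\otimes M$ is a $\z$-submodule. The module
$\Omega_\flat^*/M$ has no nonzero vector killed by a power of $\z_\flat$. By
considering terms of highest order, we see that
$\mathcal D_0(W)\otimes(\Omega_\flat^*/M)$ has no nonzero vector killed by a
power of $\z$. This proves the claim.

By induction, $M\subset\mathcal D_0(V_\flat^-\otimes W)\otimes\Omega_0^*$. The
lemma follows, since $V^-=Ee_1\oplus V_\flat^-$.
\end{proof}

Put $N:=\dim_\rk\h_0>0$, and fix $t\in\rk$ with $|t|>1$ for the normalized
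absolute value. Define the normalized dilation $D$ by
\[
 (DT)(a):=|t|^N\,T(t^2a).
\]

\begin{lem}\label{homog}
Let $T\in\Cg(\h_0;\Omega^*)^{\oU(V)}$ be supported in $\mathcal N$. Then
$q(D)T=0$ for some nonzero polynomial $q$ whose roots $\zeta$ all satisfy
$0<|\zeta|<1$.
\end{lem}

\begin{proof}
The set $\mathcal N$ consists of finitely many orbits, each locally closed.
Assume that $T\neq0$. Choose an orbit $\mathcal O$ that is open in the support
of $T$, and apply the constructions above to a point $a_0\in\mathcal O$. Let
$\gamma\in\oU(V)$ act by $t^j$ on the vectors of weight $j$. Then
$\gamma a_0\gamma^{-1}=t^2a_0$. The same holds for every nilpotent element with
its own $\gamma$, so $DT$ has the same support as $T$.

The linear map $\Phi(a):=t^2\gamma^{-1}a\gamma$ fixes $a_0$ and preserves
$\mathcal O$. The invariance of $T$ gives
\begin{equation}\label{DT}
 (DT)(a)=|t|^N\,\gamma.T(\Phi(a)).
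\end{equation}
Let $d_1+1,\dots,d_r+1$ be the dimensions of the irreducible
$\mathfrak{sl}_2$-summands of $\h_0$. Their sum is $N$, and $r\geq1$. The
normal space $Y:=\h_0/[\fu,a_0]$ is spanned by the lowest weight vectors. So
$\Phi$ is diagonalizable on $Y$ with eigenvalues $t^{d_i+2}$, and its
determinant there is $t^{N+r}$. Consequently, the pull-back $\Phi^*$ is
diagonalizable on $\mathcal D_0(Y)$, with nonzero eigenvalues of modulus at
most $|t|^{-N-r}$.

In the model \eqref{mixed}, we have $(\gamma^{-1}\phi)(x)=c\,\phi(\gamma x)$
for a constant $c$. By unitarity,
$|c|^2=|\det_\rk(\gamma|_{V^-\otimes W})|$. Since $\gamma$ acts on $V^-$ by
negative powers of $t$, we have $|c|\leq1$. It follows that the contragredient
action $\ell\mapsto\ell\circ\gamma^{-1}$ of $\gamma$ is diagonalizable on
$\mathcal D_0(V^-\otimes W)\otimes\Omega_0^*$, with nonzero eigenvalues of
modulus at most $1$.

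Let $k$ be the transversal order of $T$ along $\mathcal O$. It is finite, it is
the same at all points by invariance, and it is zero if $\rk$ is
non-archimedean. The transversal symbol of $T$ at $a_0$ is an element
\[
 \mathrm{sym}_k(T)\in\mathrm{gr}_k\mathcal D_0(Y)\otimes\Omega^*,
\]
namely the term of order $k$ in the restriction of $T$ to a small transversal
through $a_0$. It does not depend on the transversal, and it is invariant under
the stabilizer of $a_0$. The group $\exp\z$ lies in this stabilizer. It acts
unipotently on the finite-dimensional space $\mathrm{gr}_k\mathcal D_0(Y)$, and
trivially if $\rk$ is non-archimedean. So the components of
$\mathrm{sym}_k(T)$ in $\Omega^*$ are $\z$-nilpotent. By Lemma \ref{support},
\[
 \mathrm{sym}_k(T)\in\mathrm{gr}_k\mathcal D_0(Y)\otimes
 \mathcal D_0(V^-\otimes W)\otimes\Omega_0^* .
\]
By \eqref{DT}, $D$ acts on symbols by $|t|^N\Phi^*\otimes\gamma$. On the last
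space this operator is diagonalizable, with nonzero eigenvalues of modulus at
most $|t|^{-r}<1$. Hence $\mathrm{sym}_k(q_1(D)T)=0$ for some polynomial $q_1$
of the required kind.

The support of $q_1(D)T$ is contained in that of $T$. Moreover, $q_1(D)T$
either has smaller transversal order along $\mathcal O$ or vanishes near
$\mathcal O$. The lemma follows by induction on $k$ and on the number of orbits
in the support.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{aniso}.}
Take $q$ as in Lemma \ref{homog}. Temperedness needs proof only for $\rk=\R$.
Choose smooth functions $\chi_0$ and $\chi$, compactly supported in $\h_0$ and
in $\h_0\setminus\{0\}$ respectively, such that
$\chi_0(a)+\sum_{j\geq1}\chi(t^{-2j}a)=1$. Identify functions with densities by
a Haar measure. For a test function $\phi$ and $A\in\Omega$,
\[
 T(\phi,A)=T(\chi_0\phi,A)
 +\sum_{j\geq1}|t|^{Nj}\,(D^jT)\big(\chi\cdot\phi(t^{2j}\,\cdot\,),A\big).
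\]
The elements $D^jT$ lie in a finite-dimensional $D$-stable space, and their
coordinates in a basis of it grow at most exponentially in $j$. On the other
hand, for every $s>0$, each derivative of $\chi\cdot\phi(t^{2j}\,\cdot\,)$ is
bounded by $|t|^{-sj}$ times a Schwartz seminorm of $\phi$ that does not depend
on $j$. So the series defines a continuous bilinear form on
$\Ds(\h_0)\times\Omega$, and $T$ is tempered.

The Fourier transform conjugates $D$ into $D^{-1}$, so
$q(D^{-1})\widehat T=0$. If $\widehat T$ is supported in $\mathcal N$, then
Lemma \ref{homog} gives a second polynomial $\tilde q$ of the same kind with
$\tilde q(D)\widehat T=0$. The roots of $x^{\deg q}q(x^{-1})$ lie outside the
unit circle, and those of $\tilde q$ lie inside it. These polynomials are
therefore coprime. Hence $\widehat T=0$, and so $T=0$. \qed

\begin{thebibliography}{AGRS}

\bibitem[A]{A} A. Aizenbud, \emph{The Gelfand--Kazhdan criterion as a necessary
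and sufficient criterion}, arXiv:2009.04230.

\bibitem[AG1]{AG1} A. Aizenbud and D. Gourevitch, \emph{Generalized
Harish-Chandra descent, Gelfand pairs, and an Archimedean analog of
Jacquet--Rallis's theorem}, Duke Math. J. \textbf{149} (2009), 509--567.

\bibitem[AG2]{AG2} A. Aizenbud and D. Gourevitch, \emph{Multiplicity one theorem
for $(\GL_{n+1}(\R),\GL_n(\R))$}, Selecta Math. \textbf{15} (2009), 271--294.

\bibitem[AGRS]{AGRS} A. Aizenbud, D. Gourevitch, S. Rallis and G. Schiffmann,
\emph{Multiplicity one theorems}, Ann. of Math. \textbf{172} (2010),
1407--1434.

\bibitem[CSW]{CSW} F. Chen, B. Sun and Y. Weng, \emph{Vector-valued
Gelfand--Kazhdan criterion}, arXiv:2601.23199.

\bibitem[CG]{CG} R. Chen and W. T. Gan, \emph{Twisted Gan--Gross--Prasad
conjecture for certain tempered $L$-packets}, arXiv:2205.06775.

\bibitem[GGP]{GGP} W. T. Gan, B. H. Gross and D. Prasad, \emph{Twisted GGP
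problems and conjectures}, Compos. Math. \textbf{159} (2023);
arXiv:2204.10108.

\bibitem[GK]{GK} I. M. Gelfand and D. Kazhdan, \emph{Representations of the
group $\GL(n,K)$ where $K$ is a local field}, in: Lie groups and their
representations, Halsted, New York, 1975, 95--118.

\bibitem[HKS]{HKS} M. Harris, S. Kudla and W. J. Sweet, \emph{Theta dichotomy
for unitary groups}, J. Amer. Math. Soc. \textbf{9} (1996), 941--1004.

\bibitem[JR]{JR} H. Jacquet and S. Rallis, \emph{Uniqueness of linear periods},
Compos. Math. \textbf{102} (1996), 65--123.

\bibitem[Ku]{Ku} S. Kudla, \emph{Splitting metaplectic covers of dual reductive
pairs}, Israel J. Math. \textbf{87} (1994), 361--401.

\bibitem[Le1]{Le1} N. H. Le, \emph{The local twisted Gan--Gross--Prasad
conjecture for $\GL(V)/\oU(V)$}, arXiv:2504.21002.

\bibitem[Le2]{Le2} N. H. Le, \emph{The local twisted Gan--Gross--Prasad
conjecture for $\oU(V_K)/\oU(V)$}, arXiv:2511.01301.

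\bibitem[MVW]{MVW} C. M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger,
\emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math.
1291, Springer, 1987.

\bibitem[Sun]{Sun} B. Sun, \emph{Multiplicity one theorems for Fourier--Jacobi
models}, Amer. J. Math. \textbf{134} (2012), 1655--1678.

\bibitem[SZ1]{SZ} B. Sun and C.-B. Zhu, \emph{Multiplicity one theorems: the
Archimedean case}, Ann. of Math. \textbf{175} (2012), 23--44.

\bibitem[SZ2]{SZ2} B. Sun and C.-B. Zhu, \emph{A general form of
Gelfand--Kazhdan criterion}, Manuscripta Math. \textbf{136} (2011), 185--197.

\end{thebibliography}

\end{document}
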